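\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\secat}{\mathrm{secat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\sc An elementary proof of the invariance theorem for\\[2pt] invariant parametrized topological complexity}

\bigskip
{\sc Abstract}
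\end{center}

Let $p\colon E\to B$ be a $G$-fibration, where $G$ is a compact Lie group that acts freely on $E$. Under a hereditary paracompactness hypothesis, Arora and Daundkar identified the invariant parametrized topological complexity of $p$ with the parametrized topological complexity of the map of orbit spaces. We derive this theorem from one explicit rule for lifting paths. The proof uses no covering homotopy theorem, no slices and no equivariant fibration theory, and ordinary paracompactness suffices. We also replace their computations for Fadell--Neuwirth fibrations by a motion planner made of five straight moves. It gives the exact value in the cases they left open.

\noindent\hrulefill

\section{Introduction}

A motion planner on a subset $U\subseteq Y\times Y$ assigns to each pair in $U$, continuously, a path in $Y$ that joins its two points. Farber's \emph{topological complexity} $\TC(Y)$ counts how many open sets with motion planners are needed to cover $Y\times Y$, see \cite{Fa03}.

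\subsection*{Parametrized motion planning with symmetry}

Cohen, Farber and Weinberger \cite{CFW1,CFW2} replaced $Y$ by the family of fibres of a fibration $p\colon E\to B$, and obtained the invariant $\TC[p\colon E\to B]$. Their basic example is the Fadell--Neuwirth fibration of configuration spaces
\[
 p\colon F(\R^d,s+t)\to F(\R^d,s),
\]
whose base records the positions of $s$ obstacles and whose fibre records those of $t$ robots. To express that the labels of the obstacles do not matter, Arora and Daundkar \cite{AD} defined the \emph{invariant parametrized topological complexity} $\TC^G[p\colon E\to B]$. Their main result, the invariance theorem \cite[Theorem 4.26]{AD}, compares $p$ with the map $\ov p\colon\ov E\to\ov B$ of orbit spaces. We prove it in the following form.

\begin{theorem*}
Let $G$ be a compact Lie group and let $p\colon E\to B$ be a $G$-map. Assume that $G$ acts freely on $E$ and that $\ov E\times\ov E$ is paracompact. Then
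\[
 \TC^G[p\colon E\to B]=\TC[\ov p\colon\ov E\to\ov B].
\]
\end{theorem*}

The statement in \cite{AD} assumes in addition that $p$ is a $G$-fibration and that every subspace of $\ov E\times\ov E$ is paracompact. Its proof extends that of Lubawski and Marzantowicz \cite[Theorem 3.10]{LM} for a one-point base; see also the survey \cite[Section 4]{Gr}. It uses fibration properties of two endpoint maps to convert sections into deformations \cite[Theorem 3.2, Proposition 4.1 and Theorem 4.6]{AD}. It then lifts the deformations by Palais's covering homotopy theorem \cite[Theorem II.7.3]{Br}, which rests on the existence of slices.

We keep the plan of lifting a deformation, but use none of these results. Given $x\in E$, an averaged Tietze extension singles out one point in every orbit near that of $x$. Repeating this choice in small steps lifts all paths of $\ov E$ at once, and the theorem follows from the definitions.

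The existence of such a lifting is classical, and so are the devices we combine to construct it. Extending a matrix-valued function and averaging it is due to Gleason \cite{Gl}. The choice of a nearby point is a slicing function in the sense of Hurewicz and Steenrod \cite{HS}, who iterated it to lift homotopies. For liftings that depend continuously on the path, compare Hurewicz \cite{Hu} and Curtis \cite{Cu}.

The application of the invariance theorem in \cite{AD} can also be simplified, with a sharper conclusion.

\begin{theorem*}
For all $s\ge2$, $t\ge1$ and $d\ge2$,
\[
 \TC^{\Sigma_s}[p\colon F(\R^d,s+t)\to F(\R^d,s)]=
 \begin{cases}2t+s,& d\text{ odd},\\ 2t+s-1,& d\text{ even}.\end{cases}
\]
\end{theorem*}

This was proved for odd $d$ in \cite[Theorem 5.6]{AD}, by obstruction theory and a spectral sequence, and for $d=2$, $t\ge2$ in \cite[Theorem 5.10]{AD}, by the theory of duality groups. For even $d\ge4$ two values remained possible. For $d=2$, $t=1$ the upper bound $s+3$ was proposed in \cite[Conjecture 5.12]{AD}, and the theorem gives the value $s+1$. As in \cite{AD}, the lower bounds come from \cite{CFW1,CFW2}.

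Our planner borrows from earlier algorithms. Projecting to a line and separating the projections by small shifts appear in \cite{Fa17,FW,FP}, as does the use in even dimensions of the line through two of the points. Moving the robots out beyond all the given points appears in \cite{MT}. We add a pigeonhole argument, which produces open domains directly and ignores the labels of the obstacles, and a choice of line suited to a single robot.

\subsection*{Outline of the paper}

Section~\ref{sec:prelim} fixes definitions and lists the textbook facts that we use. Section~\ref{sec:inv} constructs the lifting in Lemma~\ref{lem:lift} and deduces the invariance theorem, Theorem~\ref{thm:inv}. Section~\ref{sec:FN} constructs the planner in Lemma~\ref{lem:planner} and deduces Theorem~\ref{thm:FN}.

\subsection*{Notations and conventions}

As in \cite{AD}, spaces are Hausdorff, and invariants are not normalized: they count the open sets in a cover, and equal $\infty$ if no finite cover of the required kind exists. The letter $G$ denotes a compact Lie group. We write $\pi\colon E\to\ov E=E/G$ for the orbit map and $\ov x=\pi(x)$. The map $\pi$ is an open surjection, so its products with itself and with identity maps are quotient maps. We put $I=[0,1]$ and give path spaces the compact-open topology.

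\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant sectional category}

\begin{definition}[{\cite[Definition 4.1]{CG}, \cite[Definition 2.6]{AD}}]
Let $f\colon Y\to X$ be a $G$-map. An \emph{equivariant homotopy section} of $f$ over an invariant set $U\subseteq X$ is a $G$-map $\sigma\colon U\to Y$ such that $f\circ\sigma$ is $G$-homotopic to the inclusion. The least number of invariant open sets that cover $X$ and admit such maps is $\secat_G(f)$. For the trivial group we write $\secat(f)$.
\end{definition}

If $f$ is a $G$-fibration, lifting the homotopy turns $\sigma$ into a section. In that case sections and homotopy sections give the same number.

\subsection{Parametrized topological complexity}\label{subsec:ptc}

For a map $p\colon E\to B$, let $E^I_B$ consist of the paths $\gamma$ in $E$ with $p\circ\gamma$ constant. Set
\[
 \Pi\colon E^I_B\to E\times_BE,\quad \Pi(\gamma)=(\gamma(0),\gamma(1)),
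 \qquad \TC[p\colon E\to B]:=\secat(\Pi).
\]
When $p$ is a Hurewicz fibration, so is $\Pi$ \cite[Proposition 2.1 and Appendix]{CFW2}. This is then the invariant of Cohen, Farber and Weinberger, and it may be computed with sections.

\subsection{Compact Lie groups}

Besides the Tietze extension theorem, we need three standard facts. Let $M$ be the space of real $n\times n$ matrices with its Euclidean norm.

\begin{enumerate}
\item[(F1)] For some $n$, the group $G$ embeds as a closed subgroup of $O(n)\subset M$. It carries a bi-invariant probability measure \cite[Chapter 0]{Br}.

\item[(F2)] Since $G$ is a compact submanifold of $M$, there is $\eta>0$ such that every $A\in M$ with $\dist(A,G)<\eta$ has a unique nearest point $r(A)\in G$, and $r$ is continuous \cite[Chapter 2, \S3]{GP}. Multiplication on either side by an element of $G$ is an isometry of $M$ preserving $G$. Hence, for $g,h\in G$,
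\[
 \dist(gAh,G)=\dist(A,G)\quad\text{and}\quad r(gAh)=g\,r(A)\,h.
\]

\item[(F3)] The orbit map of a compact group action is closed and has compact fibres \cite[Theorem I.3.1]{Br}. So if the orbit space is paracompact, the space itself is paracompact \cite[Theorem 5.1.35]{En}, and therefore normal.
\end{enumerate}

\section{Invariant parametrized topological complexity}\label{sec:inv}

For a $G$-map $p\colon E\to B$, the group $G\times G$ acts componentwise on
\begin{align*}
 X&:=E\times_{B/G}E=\{(x,y)\in E\times E\mid Gp(x)=Gp(y)\},\\
 P&:=E^I_B\times_{E/G}E^I_B=\{(\gamma,\delta)\in E^I_B\times E^I_B\mid G\gamma(1)=G\delta(0)\}.
\end{align*}

\begin{definition}[{\cite[Definition 4.2]{AD}}]
Let $\Psi\colon P\to X$ be given by $\Psi(\gamma,\delta)=(\gamma(0),\delta(1))$. Then $\TC^G[p\colon E\to B]:=\secat_{G\times G}(\Psi)$.
\end{definition}

\subsection{Lifting paths}

\begin{lemma}\label{lem:lift}
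Suppose $G$ acts freely on $E$ and $\ov E\times\ov E$ is paracompact. Then there is a continuous map
\[
 \lambda\colon\{(x,\alpha,\tau)\in E\times\ov E^{\,I}\times I\mid\alpha(0)=\ov x\}\to E
\]
such that $\pi(\lambda(x,\alpha,\tau))=\alpha(\tau)$, $\lambda(x,\alpha,0)=x$ and $\lambda(gx,\alpha,\tau)=g\lambda(x,\alpha,\tau)$ for $g\in G$.
\end{lemma}

\begin{proof}
\emph{One step.} The map $G\times E\to E\times E$, $(g,x)\mapsto(gx,x)$, is injective because the action is free. It is closed, being the composite of the closed embedding $(g,x)\mapsto(g,gx,x)$ and the projection along the compact factor $G$. Thus $(gx,x)\mapsto g$ is a continuous function on a closed subset of $E\times E$. By (F3) and Tietze's theorem, it extends to a map $k_0\colon E\times E\to M$. The average
\[
 k(x,y):=\int_G\int_G g^{-1}k_0(gx,hy)\,h\;dg\,dh
\]
is continuous and satisfies $k(gx,hy)=g\,k(x,y)\,h^{-1}$. Also $k(x,x)=1$, since $k_0(gx,hx)=gh^{-1}$. Define
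\[
 \varphi(\ov x,\ov y):=\max\{0,\ \eta-\dist(k(x,y),G)\},
\]
and, whenever $\varphi(\ov x,\ov y)>0$,
\[
 T(x,\ov y):=r(k(x,y))\cdot y.
\]
By (F2), these formulas do not depend on the representatives of the barred arguments, so they define continuous maps. We have $\varphi(\ov x,\ov x)=\eta>0$ and
\begin{equation}\label{eq:T}
 \pi(T(x,\ov y))=\ov y,\qquad T(x,\ov x)=x,\qquad T(gx,\ov y)=g\,T(x,\ov y).
\end{equation}

\emph{Iteration.} For a path $\alpha$ in $\ov E$, put
\[
 \eps(\alpha):=\tfrac12\min_{a,b\in I}\bigl(|a-b|+\varphi(\alpha(a),\alpha(b))\bigr).
\]
The expression being minimized is positive and continuous in $(\alpha,a,b)$. As $I^2$ is compact, $\eps$ is positive and continuous. By its definition, $|a-b|\le\eps(\alpha)$ implies $\varphi(\alpha(a),\alpha(b))>0$. We may therefore set
\[
 \tau_j:=\min\{\tau,\,j\eps(\alpha)\},\qquad x_0:=x,\qquad x_j:=T(x_{j-1},\alpha(\tau_j))\quad(j\ge1).
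\]
By \eqref{eq:T} and induction, $x_j$ lies over $\alpha(\tau_j)$, is continuous in $(x,\alpha,\tau)$, is equivariant in $x$, and equals $x$ when $\tau=0$. On the open set where $j\eps(\alpha)>1$ we have $\tau_j=\tau_{j+1}=\dots=\tau$, and so $x_j=x_{j+1}=\cdots$. These open sets cover the domain as $j$ varies. The eventual value of $x_j$ is thus the required map $\lambda$.
\end{proof}

\subsection{Invariance theorem}

\begin{theorem}\label{thm:inv}
Let $G$ be a compact Lie group and let $p\colon E\to B$ be a $G$-map. Assume that $G$ acts freely on $E$ and that $\ov E\times\ov E$ is paracompact. Then
\[
 \TC^G[p\colon E\to B]=\TC[\ov p\colon\ov E\to\ov B].
\]
\end{theorem}

\begin{proof}
Let $\ov X=\ov E\times_{\ov B}\ov E$, and let $\ov\Pi$ be the endpoint map of $\ov p$. Since $X=(\pi\times\pi)^{-1}(\ov X)$, the restriction $q\colon X\to\ov X$ of $\pi\times\pi$ is an open surjection whose fibres are the $(G\times G)$-orbits. Hence $\ov U\mapsto U:=q^{-1}(\ov U)$ matches the open covers of $\ov X$ with the invariant open covers of $X$. It suffices to show that $\Psi$ has an equivariant homotopy section over $U$ exactly when $\ov\Pi$ has a homotopy section over $\ov U$.

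Suppose $\sigma=(\gamma,\delta)\colon U\to P$ is equivariant and $H$ is an equivariant homotopy from the inclusion to $\Psi\circ\sigma$. For $z\in U$, the concatenation $(\pi\circ\gamma(z))*(\pi\circ\delta(z))$ is a path in one fibre of $\ov p$. Both this path and $q(H_\tau(z))$ depend only on $q(z)$. They descend to a map $\ov\sigma$ on $\ov U$ and a homotopy from the inclusion to $\ov\Pi\circ\ov\sigma$. (This half is as in \cite[Proposition 4.25]{AD}.)

Conversely, suppose $\ov\sigma$ is a homotopy section over $\ov U$. Deform the inclusion to $\ov\Pi\circ\ov\sigma$, and then move the first coordinate along $\ov\sigma$. This deforms $\ov U$ within $\ov X$ into the diagonal. For $z=(x,y)\in U$, let $(\alpha_z,\beta_z)$ be the path traced by $q(z)$, and put
\[
 H_\tau(z):=\bigl(\lambda(x,\alpha_z,\tau),\ \lambda(y,\beta_z,\tau)\bigr).
\]
By Lemma~\ref{lem:lift}, $H$ is a $(G\times G)$-homotopy that starts at the inclusion and lies over the deformation of $\ov U$. So it stays in $X$, and the two coordinates of $H_1(z)$ lie in one $G$-orbit. The constant paths at these two points form an element $\sigma(z)\in P$. The map $\sigma$ is equivariant and $\Psi\circ\sigma=H_1$.
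\end{proof}

\begin{remark}\label{rem:finite}
Suppose $G$ is finite and $\ov\sigma$ is a section of $\ov\Pi$. The path $\gamma=\lambda(x,\ov\sigma(\ov x,\ov y),\cdot)$ is sent by $p$ into a finite orbit, so it lies in one fibre of $p$. Pairing $\gamma$ with the constant path at $y$ then gives an equivariant section of $\Psi$.
\end{remark}

The proof of Theorem~\ref{thm:inv} does not need $\ov p$ or $\Psi$ to be a fibration. These properties are asserted for $G$-fibrations in \cite[Theorem 2.10 and Proposition 4.1]{AD}, but they can fail when the isotropy groups of $B$ vary.

\begin{example}
Let $G=\{\pm1\}$ act on $B=\R$ by multiplication and on $E=\R\times G$ diagonally. The action on $E$ is free, and the projection $p$ is a $G$-fibration. Here $\ov p$ is the absolute value $\R\to[0,\infty)$. It has fibres with one and with two points, so it is not a fibration. The image of $\Psi$ consists of the pairs lying in one orbit. The path $a\mapsto((a,1),(-a,1))$ in $X$ starts in this image and leaves it, so $\Psi$ is not a fibration either.
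\end{example}

\section{Computations for Fadell--Neuwirth fibrations}\label{sec:FN}

Fix $s\ge2$, $t\ge1$ and $d\ge2$, and put $N=2t+s$. Write $F(Y,m)$ for the space of $m$-tuples of distinct points of $Y$. Let $p\colon E=F(\R^d,s+t)\to B=F(\R^d,s)$ retain the first $s$ points. The group $\Sigma_s$ acts freely on both spaces by permuting these points.

A point of $\ov X=\ov E\times_{\ov B}\ov E$ is a triple $c=(O,y,y')$, where $O\subset\R^d$ is a set of $s$ obstacles and $y,y'\in F(\R^d\setminus O,t)$. A section of $\ov\Pi$ chooses, continuously in $c$, a path from $y$ to $y'$ in $F(\R^d\setminus O,t)$. For labelled obstacles the answer is known.

\begin{theorem}[{\cite[Theorem 9.1]{CFW1}, \cite[Theorem 4.1]{CFW2}}]\label{thm:CFW}
The number $\TC[p\colon E\to B]$ equals $N$ for odd $d$, and $N-1$ for even $d$.
\end{theorem}

Let $\mu=\mu(c)>0$ be the least distance between two distinct points that both belong to $O\cup\{y_1,\dots,y_t\}$ or both belong to $O\cup\{y'_1,\dots,y'_t\}$. Suppose $V\subseteq\ov X$ is open and $u,v\colon V\to S^{d-1}$ are continuous with $u\perp v$. Call $h(z)=\langle z,u(c)\rangle$ the \emph{height} of $z\in\R^d$. List the heights of the $N$ points of $c$ in nondecreasing order, with repetitions, and call the $N-1$ consecutive differences the \emph{gaps} of $c$. The gaps and $\mu$ are continuous functions of $c$. A gap is \emph{wide} if it is at least $\mu/N$. Between two heights that differ by at least $\mu$ there is always a wide gap.

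\begin{lemma}\label{lem:planner}
There are open sets $V_1,V_2,\ldots\subseteq V$, each admitting a section of $\ov\Pi$, such that every $c\in V$ with at least $m$ wide gaps lies in $V_1\cup\dots\cup V_{N-m}$.
\end{lemma}

\begin{proof}
For $k\ge1$, put $\eps_k=\mu N^{-2k}$ and $J_k=[\eps_k/N,\,t\eps_k]$. Let $V_k$ be the open set of those $c\in V$ with no gap in $J_k$. Since $t<N$, the intervals $J_k$ are pairwise disjoint and lie below $\mu/N$. If $c$ has $m$ wide gaps, its other $N-1-m$ gaps miss one of $J_1,\dots,J_{N-m}$. This proves the covering statement.

Now let $c\in V_k$. No two heights of $c$ differ by a number in $[\eps_k,t\eps_k]$, for the largest gap between them would lie in $J_k$. Put $R=\max_{o\in O}|o|$ and
\[
 z_i=y_i+i\eps_ku,\qquad w_i=h(z_i)\,u+(R+i)\,v\qquad(1\le i\le t).
\]
Define $z'$ and $w'$ from $y'$ in the same way. Consider the path made of five straight moves of equal duration,
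\[
 y\longrightarrow z\longrightarrow w\longrightarrow w'\longrightarrow z'\longrightarrow y'.
\]
It depends continuously on $c$, and we check that it has no collisions.
\begin{itemize}
\item From $y$ to $z$, the distance from a robot to another robot or to an obstacle changes by at most $t\eps_k<\mu$.
\item From $z$ to $w$, all heights are constant. For $j\ne i$ and $o\in O$, the numbers
\[
 h(z_i)-h(z_j)=h(y_i)-h(y_j)+(i-j)\eps_k,\qquad h(z_i)-h(o)=h(y_i)-h(o)+i\eps_k
\]
are nonzero by the observation above.
\item From $w$ to $w'$, the $v$-coordinate of robot $i$ is constantly $R+i$, while that of each obstacle is at most $R$.
\end{itemize}
The last two moves are the first two, applied to $y'$ and reversed.
\end{proof}

\begin{theorem}\label{thm:FN}
For all $s\ge2$, $t\ge1$ and $d\ge2$, the number $\TC^{\Sigma_s}[p\colon E\to B]$ equals $2t+s$ for odd $d$, and $2t+s-1$ for even $d$.
\end{theorem}

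\begin{proof}
Since $\ov E$ is a manifold, Theorem~\ref{thm:inv} reduces the problem to computing $\TC[\ov p\colon\ov E\to\ov B]$.

The map $p$ is locally trivial \cite{FN}, and it is the pullback of $\ov p$ along the covering $B\to\ov B$. So $\ov p$ is a fibre bundle over a manifold, hence a fibration, and by Section~\ref{subsec:ptc} we may work with sections. A planner for unlabelled obstacles gives one for labelled obstacles by ignoring the labels. Thus $\TC[\ov p\colon\ov E\to\ov B]\ge\TC[p\colon E\to B]$, and Theorem~\ref{thm:CFW} supplies the lower bounds.

For any $d\ge2$, apply Lemma~\ref{lem:planner} with $V=\ov X$, constant $u$ and $v$, and $m=0$. This gives the upper bound $N$ and settles the odd case.

Now let $d$ be even. Identify $\R^d$ with $\C^{d/2}$ and take $v=\sqrt{-1}\,u$, with $u$ chosen as follows.

If $t\ge2$, let $V=\ov X$ and $u=(y_2-y_1)/|y_2-y_1|$. Then $h(y_2)-h(y_1)\ge\mu$, so every $c$ has a wide gap. Hence $V_1,\dots,V_{N-1}$ cover $\ov X$.

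If $t=1$, let $V=\{c\mid y\ne y'\}$ and $u=(y'-y)/|y'-y|$. Let $V_0\subseteq\ov X$ be the open set on which the segment $[y,y']$ misses $O$. Moving along this segment is a section over $V_0$. If $c\notin V_0$, some obstacle $o$ lies strictly between $y$ and $y'$. Then $c\in V$, and both $h(o)-h(y)$ and $h(y')-h(o)$ are at least $\mu$, so $c$ has two wide gaps. Hence the $N-1$ sets $V_0,V_1,\dots,V_{N-2}$ cover $\ov X$.
\end{proof}

By Remark~\ref{rem:finite}, these optimal values are attained by equivariant sections of $\Psi$.

\end{document}
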